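\documentclass[11pt]{amsart}
\usepackage{amssymb,hyperref}
\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\cL}{\mathcal L}
\newcommand{\cC}{\mathcal C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\NS}{\mathrm{NS}}
\DeclareMathOperator{\Rel}{Rel}
\DeclareMathOperator{\tr}{tr}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\newtheorem{conv}[theo]{Convention}

\begin{document}

\title{Linear relations among lines on smooth surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 14C22; Secondary: 14J70, 14N20, 05C50}
\keywords{Line, N\'eron--Severi group, Fano graph, regulus, Hodge index theorem}

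\begin{abstract}
The lines on a smooth surface of degree $d$ in $\PP^3$, in characteristic zero or greater than $d$, are shown to satisfy fewer than $132d$ independent linear relations in the N\'eron--Severi group. All but $O(d^{20/21})$ of these relations come from plane and quadric sections. The Fermat surfaces show that the linear order of growth is optimal and that the quadrics are needed.
\end{abstract}

\maketitle

\section{Introduction}
\label{s:intro}

The $27$ lines on a smooth cubic surface span a lattice of rank $7$, and the differences of tritangent plane sections account for all $20$ relations among them. There is an equally simple picture for rational curves of bounded degree on K3 surfaces of large degree. By work of Degtyarev \cite{D-K3} for lines, and of Rams and Sch\"utt \cite{RS-24}, \cite{RS-quasi} in general, such curves are either independent or fibre components of a genus one fibration, so that the relations are differences of fibres. The bound of $24-r_0$ curves in \cite{RS-quasi} rests on this description.

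This paper gives a description of the same kind for smooth surfaces $X\subset\PP^3$ of large degree $d$. Let $\cL$ be the set of lines on $X$, and put $N=\#\cL$. We define
\[
\Rel(X)=\ker\bigl(\QQ^{\cL}\to\NS(X)\otimes\QQ\bigr),\qquad c(X)=\dim\Rel(X).
\]
Thus the lines span a lattice of rank $N-c(X)$.

The number $N$ has been studied since the time of Salmon and Clebsch. The Fermat surface has $N=3d^2$. For $d\geq3$, in characteristic $0$ or $p>d$, Bauer and Rams \cite[Thm.~1.1]{BR} proved that
\begin{equation}
\label{eq:N}
N\leq 11d^2-30d+18<11d(d-2).
\end{equation}
The lattice spanned by the lines has been computed for particular surfaces, most often in order to bound the Picard number $\rho(X)$ from below. These include the Fermat surfaces \cite{AS}, \cite{SSvL}, \cite{D-Fermat}, the general surfaces $\phi(x,y)=\psi(z,w)$ \cite{BS-NS}, quartics with many lines \cite{DIS}, and some quintics \cite{RS-Barth}, \cite{YZ}. The computations rely on explicit equations or on the theory of K3 surfaces. We know of no earlier description of $\Rel(X)$ that applies to every smooth surface of large degree.

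There is an obvious source of relations. For a plane or a smooth quadric $S$, let $Z_S$ be the divisor that $S$ cuts on $X$. Every combination $\sum a_SZ_S$ with $a_S\in\QQ$ and $\sum a_S\deg S=0$ is trivial in $\NS(X)\otimes\QQ$. The combinations of this form that are supported on lines make up a subspace
\[
\Rel_2(X)\subset\Rel(X).
\]
We define the {\bf defect} of $S$ to be $d\cdot\deg S$ minus the number of lines in $X\cap S$, and we call $S$ {\bf split} if its defect is zero. Let $s_\delta(X)$ be the number of planes and smooth quadrics of defect at most $\delta$.

\begin{theo}
\label{thm}
There is an absolute constant $K$ with the following property. Let $X\subset\PP^3$ be a smooth surface of degree $d\geq 3$ over an algebraically closed field of characteristic $0$ or $p>d$.
\begin{enumerate}
\item[(i)] One has $c(X)<132d$. In particular, $\rho(X)>N-132d$.
\item[(ii)] Up to an error of lower order, all relations come from planes and quadrics:
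\[
\dim\bigl(\Rel(X)/\Rel_2(X)\bigr)\leq Kd^{20/21}.
\]
\item[(iii)] For $\delta=d^{6/7}$ one has
\[
s_0(X)-K\;\leq\; c(X)\;\leq\; s_\delta(X)+Kd^{20/21}.
\]
\item[(iv)] The complex Fermat surface of degree $d\geq4$ has $c(X)\geq 9d-K$, while its plane sections give fewer than $6d$ independent relations.
\end{enumerate}
\end{theo}

Part (ii) is the main result. Part (iv) shows that the order of growth in (i) is optimal and that the quadrics cannot be dropped from (ii). It is included for illustration only, since the exact value of $c(X)$ for Fermat surfaces is known; it is $9d-7$ for odd $d$ (see \cite{AS}, \cite{SSvL}).

The theorem does not improve \eqref{eq:N}. In particular, it does not decide whether the bound $N\leq d(7d-12)$, obtained under an extra hypothesis in \cite{BS}, always holds. Nor do we know whether the error term in (ii) can be removed (see Remark~\ref{rem:open}).

As in \cite{D-K3} and \cite{RS-quasi}, we apply the Hodge Index Theorem to the Fano graph of $X$. Here that graph may be hyperbolic and has up to $11d^2$ vertices, so we study its spectrum instead of classifying it. Relations are eigenvectors with eigenvalue $d-2$. Many large eigenvalues force many quadrangles of lines, and these have to concentrate on planes and quadrics. The special role of planes and quadrics, and the counting of complete bipartite subgraphs that detects them, are familiar from incidence geometry \cite{CEG}, \cite{GK}, \cite{Kollar}. This argument only produces approximate relations. To reach exact ones we add suitable curves of higher degree to the graph.

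Section~\ref{s:setup} collects the geometric and linear algebra tools, and Section~\ref{s:i} contains the short proof of (i). In Section~\ref{s:rich} we bound the Fano graph in terms of the planes and quadrics that contain many lines. Section~\ref{s:ext} carries this bound over to the larger set of curves. Parts (ii) and (iii) follow in Section~\ref{s:ii}, and (iv) in Section~\ref{s:iv}.

\begin{conv}
The surface $X$ is as in Theorem~\ref{thm}, and $H$ is the class of a plane section. Curves are reduced and irreducible, and $e_C=C.H$ is the degree of a curve $C$. Unless stated otherwise, lines lie on $X$. The letter $S$ always denotes a plane or a smooth quadric. All implied constants are absolute.
\end{conv}

\section{Set-up}
\label{s:setup}

For a curve $C\subset X$, adjunction gives $C^2=2p_a(C)-2-(d-4)e_C$. Since $-2\leq 2p_a(C)-2\leq e_C(e_C-3)$, we obtain
\begin{equation}
\label{eq:self}
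-d\,e_C\leq C^2\leq-e_C(d-1-e_C),
\end{equation}
and $L^2=2-d$ for a line $L$. For distinct curves $C,C'\subset X$, the number $C.C'$ is the length of $C\cap C'$. It can therefore be computed on any smooth surface containing both curves. A general cone over $C$ has degree $e_C$ and does not contain $C'$, so
\begin{equation}
\label{eq:bezout}
0\leq C.C'\leq e_Ce_{C'}.
\end{equation}
By B\'ezout's theorem, the curves common to two distinct surfaces $S,S'$ have total degree at most $4$.

\begin{lemm}
\label{lem:geom}
\begin{enumerate}
\item[(a)] If two distinct lines meet, then every line meeting both lies in the plane that they span.
\item[(b)] Two distinct lines meeting both of two skew lines are skew.
\item[(c)] Every divisor $Z_S$ is reduced.
\end{enumerate}
\end{lemm}

\begin{proof}
In (a), let $P$ be the common point of the two lines. Their span is the tangent plane of $X$ at $P$, so it contains all lines of $X$ through $P$. Any other line meeting both has two points in this plane. Part (b) follows from (a).

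If $C$ is a multiple component of $Z_S$, then $S$ and $X$ have the same tangent planes along $C$. Comparing their normal bundles gives $\mathcal O_C(\deg S)\cong\mathcal O_C(d)$, which is impossible for $d\geq3$.
\end{proof}

The Hodge Index Theorem, in the form $D^2\leq(D.H)^2/d$, shows that a small set of curves accounts for few intersections.

\begin{lemm}
\label{lem:hodge}
Let $\cA\subset\cC$ be finite sets of curves on $X$, of total degrees $\alpha$ and $\gamma$. Then
\[
m:=\sum_{C\in\cA}\ \sum_{C'\in\cC\setminus\{C\}}C.C'\;\leq\;4\sqrt{\alpha\gamma}\,\Bigl(\frac\gamma d+d\Bigr).
\]
\end{lemm}

\begin{proof}
We may assume $\alpha>0$. Put $\tau=\sqrt{\gamma/\alpha}$ and $D=\sum_{C\in\cC}C+\tau\sum_{C\in\cA}C$. Then $D.H\leq2\gamma$, so $D^2\leq4\gamma^2/d$. On the other hand, \eqref{eq:self} gives
\[
D^2\geq\tau m-d(2\gamma+2\tau^2\alpha)=\tau m-4d\gamma.
\]
The two estimates together prove the lemma.
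\end{proof}

We identify a quadratic form $q$ on a Euclidean space with its matrix in an orthonormal basis. For $\theta>0$, let $\nu(q,\theta)$ be the number of eigenvalues of $q$ that exceed $\theta$. This is the least codimension of a subspace on which $q(x)\leq\theta\|x\|^2$. Hence $\nu(q,\theta)$ is monotone in $q$, and
\begin{align}
\label{eq:weyl}
\nu(q+q',\theta+\theta')&\leq\nu(q,\theta)+\nu(q',\theta'),\\
\label{eq:trace}
\nu(q,\theta)&\leq\theta^{-2j}\tr(q^{2j})\qquad(j=1,2).
\end{align}

\begin{lemm}
\label{lem:gram}
Let $u_1,\dots,u_s$ be vectors in a Euclidean space with $|\langle u_i,u_j\rangle|\leq4$ for $i\neq j$, and let $a,\theta>0$.
\begin{enumerate}
\item[(a)] If $\|u_i\|^2\leq a$ for all $i$, then the form $q(x)=\sum\langle u_i,x\rangle^2$ satisfies $\nu(q,a+\theta)\leq16s^2/\theta^2$.
\item[(b)] If $\|u_i\|^2\geq a$ for all $i$, then the $u_i$ span a space of dimension at least $s-16s^2/a^2$.
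\end{enumerate}
\end{lemm}

\begin{proof}
Let $G$ be the Gram matrix and $G'$ its off-diagonal part, so that $\tr(G'^2)\leq16s^2$. The form $q$ has the same non-zero eigenvalues as $G$, and (a) follows from \eqref{eq:weyl} and \eqref{eq:trace}. In case (b) we have $G'(y)\leq-a\|y\|^2$ on $\ker G$. Thus $G'$ has at least $\dim\ker G$ eigenvalues that are at most $-a$, and $a^2\dim\ker G\leq16s^2$.
\end{proof}

\section{Proof of Theorem~\ref{thm} (i)}
\label{s:i}

The {\bf Fano graph} of $X$ has vertex set $\cL$, and two distinct lines are joined when they meet. Let $A$ be its adjacency matrix, viewed as a quadratic form on $\RR^{\cL}$ with the standard scalar product. Let $v_L$ be the valency of $L$. The intersection matrix of the lines is $A-(d-2)I$.

Apply the Hodge Index Theorem to the sum of all lines. With \eqref{eq:N}, this gives
\begin{equation}
\label{eq:edges}
\tr(A^2)=\sum_{L}v_L\leq N\Bigl(\frac Nd+d-2\Bigr)<132\,d(d-2)^2.
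\end{equation}
Every $x\in\Rel(X)$ satisfies $Ax=(d-2)x$. Hence $c(X)(d-2)^2\leq\tr(A^2)$, and (i) follows. \qed

\section{Rich planes and quadrics}
\label{s:rich}

A split surface is determined by two or three of its lines. By \eqref{eq:N} and (i), both $s_0(X)$ and $c(X)$ are therefore bounded in terms of $d$. So (ii) and (iii) hold in any bounded range of degrees once $K$ is large enough. Until the end of Section~\ref{s:ii} we assume that $d$ exceeds a suitable absolute constant.

We call a plane {\bf $t$-rich} if it contains at least $t$ lines of $X$. We call a smooth quadric $t$-rich if each of its two rulings does. We call $S$ {\bf heavy} if it contains at least $\frac9{10}d\cdot\deg S$ lines of $X$, and we write $\cH$ for the set of heavy surfaces. A ruling contains at most $d$ lines of $X$, so heavy surfaces are $\frac45d$-rich.

\begin{lemm}
\label{lem:count}
For $d^{16/21}\leq t\leq d$, there are $O(d^3/t^2)$ surfaces that are $t$-rich. In particular, $\#\cH=O(d)$.
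\end{lemm}

\begin{proof}
A $t$-rich surface contains at least $t(t-1)$ ordered pairs of distinct intersecting lines, and two surfaces share at most $12$ such pairs. Suppose that there are $s=\lceil265d^3/t^2\rceil$ surfaces that are $t$-rich. Together they contain at least $s\bigl(t(t-1)-6s\bigr)$ pairs. We have $s=O(d^{31/21})$ and $t^2\geq d^{32/21}$, so this number is at least $st^2/2>132d^3$. This contradicts \eqref{eq:edges}.
\end{proof}

For $x\in\RR^{\cL}$, put $\sigma_S(x)=\sum_{L\subset S}x_L$. Likewise, put $\sigma_\varrho(x)=\sum_{L\in\varrho}x_L$ when $\varrho$ is the set of lines of $X$ in one ruling of a quadric.

\begin{prop}
\label{prop:gap}
On a subspace of $\RR^{\cL}$ of codimension $O(d^{20/21})$ one has
\[
A(x)\leq\sum_{S\in\cH}\sigma_S(x)^2+0.94\,d\,\|x\|^2.
\]
\end{prop}

The proof takes up the rest of this section. We fix
\[
t=d^{16/21},\qquad\Delta=d^{22/21},
\]
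and abbreviate ``$t$-rich'' to ``rich''. We split the Fano graph as $A=A_0+A_1+A_2$ in the following way.
\begin{itemize}
\item An edge belongs to $A_2$ if its two lines lie on a common rich surface.
\item Any other edge belongs to $A_1$ if one of its lines has $v_L>\Delta$.
\item The remaining edges form $A_0$.
\end{itemize}

\subsection{Lines of large valency}

\begin{lemm}
\label{lem:A1}
One has $\nu(A_1,d/100)=O(d^{20/21})$.
\end{lemm}

\begin{proof}
Let $m$ be the sum of the valencies that exceed $\Delta$. There are at most $m/\Delta$ of them. Lemma~\ref{lem:hodge} and \eqref{eq:N} give $m=O\bigl(d^2\sqrt{m/\Delta}\bigr)$, that is, $m=O(d^4/\Delta)$. Since $\tr(A_1^2)\leq2m$, the estimate \eqref{eq:trace} yields $\nu(A_1,d/100)=O(d^2/\Delta)$.
\end{proof}

\subsection{Counting quadrangles}

\begin{lemm}
\label{lem:A0}
One has $\nu(A_0,d/100)=O(d^{20/21})$.
\end{lemm}

\begin{proof}
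Let $V_j$ be the sum of the $j$-th powers of the valencies in the graph $A_0$. By \eqref{eq:edges},
\begin{equation}
\label{eq:V}
V_2=O(\Delta d^3),\qquad V_3=O(\Delta^2d^3).
\end{equation}
For an ordered tuple $T$ of lines, let $n_T$ be the number of its common neighbours in $A_0$. Then $\sum n_T=V_j$, where the sum runs over all $j$-tuples, and
\[
\tr(A_0^4)=\sum_{L,L'}n_{(L,L')}^2.
\]

The terms with $L=L'$ contribute $V_2$. If $L\neq L'$ meet, then their common neighbours lie in their plane by Lemma~\ref{lem:geom}(a). If that plane is rich, there are no common neighbours in $A_0$; otherwise there are fewer than $t$. These terms therefore contribute at most $tV_2$.

It remains to treat skew pairs. Let $P$ run over the ordered pairs of skew lines, and $T$ over the ordered triples of pairwise skew lines. Put
\[
k_{22}=\sum_Pn_P(n_P-1),\qquad k_{33}=\sum_Tn_T(n_T-1)(n_T-2).
\]
Let $k_{23}$ be the number of pairs $(P,T)$ such that each line of $P$ is joined in $A_0$ to each line of $T$. By Lemma~\ref{lem:geom}(b),
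\[
k_{23}=\sum_Pn_P(n_P-1)(n_P-2)=\sum_Tn_T(n_T-1).
\]
For the same reason, $k_{33}$ counts the pairs $(T,T')$ of skew triples for which all nine edges between $T$ and $T'$ are in $A_0$.

Consider such a pair $(T,T')$. The triple $T$ lies in one ruling of a unique smooth quadric, and all its common transversals lie in the other ruling. In particular $T'$ does, so the common transversals of $T'$ lie in the first ruling. The quadric contains an edge of $A_0$, so it is not rich. Hence $n_T<t$ or $n_{T'}<t$. By symmetry,
\[
k_{33}\leq2\sum_{T:\,n_T<t}n_T(n_T-1)(n_T-2)\leq2t\,k_{23}.
\]
The Cauchy--Schwarz inequality now gives
\[
k_{23}^2\leq\Bigl(\sum_Tn_T\Bigr)\Bigl(\sum_Tn_T(n_T-1)^2\Bigr)\leq V_3(k_{33}+k_{23})\leq3tV_3k_{23},
\]
so $k_{23}\leq3tV_3$. In the same way $k_{22}^2\leq V_2(k_{23}+k_{22})$, whence
\[
k_{22}\leq V_2+\sqrt{3tV_2V_3}.
\]
The skew pairs contribute at most $k_{22}+V_2$ to the trace. Using \eqref{eq:V}, we arrive at
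\[
\tr(A_0^4)=O\bigl(t\Delta d^3+t^{1/2}\Delta^{3/2}d^3\bigr)=O\bigl(d^{4+20/21}\bigr).
\]
The lemma follows from \eqref{eq:trace} with $j=2$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:gap}}

Let $s$ be the number of rich surfaces. By Lemma~\ref{lem:count} we have $s=O(d^{31/21})$, so
\begin{equation}
\label{eq:s}
s^2+sd=O\bigl(d^{2+20/21}\bigr).
\end{equation}
For a rich plane $S$, put $B_S=\sigma_S^2$. For a rich quadric $S$ with rulings $\varrho,\varrho'$, put $B_S=2\sigma_\varrho\sigma_{\varrho'}$. In both cases $B_S\leq\sigma_S^2/\deg S$. Let $B=\sum B_S$.

We first compare $B$ with $A_2$. At an edge of $A_2$, the matrix $B-A_2$ has the entry $\mu-1$, where $\mu$ is the number of rich surfaces containing both lines. Its diagonal entry at $L$ is the number $\mu_L$ of rich planes containing $L$. All other entries vanish. Two surfaces share at most $16$ ordered pairs of lines, including pairs of equal lines. Therefore
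\[
\tr\bigl((B-A_2)^2\bigr)\leq\sum\mu(\mu-1)+\sum_L\mu_L(\mu_L-1)+\sum_L\mu_L\leq16s^2+sd.
\]
By \eqref{eq:trace} and \eqref{eq:s}, we get $\nu(A_2-B,d/100)=O(d^{20/21})$.

Next, let $B'=\sum\sigma_S^2/\deg S$, where the sum runs over the rich surfaces that are not heavy. For such $S$, let $u_S$ be the indicator vector of its lines, divided by $\sqrt{\deg S}$. Then $\|u_S\|^2<0.9d$, and Lemma~\ref{lem:gram}(a) gives $\nu(B',0.91d)=O(d^{20/21})$.

Finally, we have
\[
A-\sum_{S\in\cH}\sigma_S^2\;\leq\;A_0+A_1+(A_2-B)+B'.
\]
The proposition follows from \eqref{eq:weyl}, Lemmata~\ref{lem:A1} and \ref{lem:A0}, and the last two estimates. \qed

\section{Extending the Fano graph}
\label{s:ext}

Proposition~\ref{prop:gap} already gives $c(X)\leq\#\cH+O(d^{20/21})$. To obtain (ii) we have to take account of the components of the $Z_S$ that are not lines. These may be shared by several surfaces, and so may cancel in a relation.

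We enlarge $\cL$ to a set of curves $\cC$ as follows. Start with $\cC=\cL$. At each stage, let $R_S$ be the sum of the components of $Z_S$ that do not belong to $\cC$. As long as there is an $S\in\cH$ with
\[
0<\deg R_S\leq d^{3/5},
\]
add the components of $R_S$ to $\cC$. Each $S$ is used at most once, so the process stops. At the end $\cH=\cH_1\sqcup\cH_2$, where
\[
R_S=0\ \text{ for }S\in\cH_1,\qquad \deg R_S>d^{3/5}\ \text{ for }S\in\cH_2.
\]
Put $\cA=\cC\setminus\cL$. Every curve in $\cA$ has degree at most $d^{3/5}$. By Lemma~\ref{lem:count}, the total degrees $\alpha$ of $\cA$ and $\gamma$ of $\cC$ satisfy
\begin{equation}
\label{eq:ag}
\alpha=O(d^{8/5}),\qquad\gamma=O(d^2).
\end{equation}

We regard $x\in\RR^{\cC}$ as the divisor $\sum x_CC$ and write $x.x$ for its self-intersection. We give $\RR^{\cC}$ the Euclidean norm
\[
\|x\|^2=\sum_{C\in\cC}e_Cx_C^2.
\]
The forms $A$, $\sigma_S$ and $\sigma_\varrho$ continue to involve only the coefficients of lines. Let $\Rel(\cC)\subset\RR^{\cC}$ be the space of numerically trivial divisors.

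\begin{lemm}
\label{lem:inc}
One has $\displaystyle\sum_{S\in\cH}\ \sum_{C\in\cA,\,C\subset S}e_C=O(d^{9/5})$.
\end{lemm}

\begin{proof}
For $C\in\cA$, let $m_C\geq1$ be the number of heavy surfaces containing $C$. B\'ezout's theorem gives $\sum e_Cm_C(m_C-1)\leq4(\#\cH)^2$. By the Cauchy--Schwarz inequality,
\[
\sum_{C\in\cA}e_Cm_C=\alpha+\sum_{C\in\cA}e_C(m_C-1)\leq\alpha+2\sqrt\alpha\cdot\#\cH.
\]
Now use \eqref{eq:ag} and Lemma~\ref{lem:count}.
\end{proof}

\begin{lemm}
\label{lem:W1}
On a subspace $W_1\subset\RR^{\cC}$ of codimension $O(d^{20/21})$ one has
\[
x.x\leq\sum_{S\in\cH}\sigma_S(x)^2-0.04\,d\,\|x\|^2.
\]
\end{lemm}

\begin{proof}
Write
\[
x.x=\sum_{C\in\cC}x_C^2\,C^2+A(x)+E(x),
\]
where $E$ collects the products of two distinct curves, at least one of which lies in $\cA$. By \eqref{eq:self}, the first sum is at most $-0.99d\|x\|^2$.

In the orthonormal basis $C/\sqrt{e_C}$, the non-zero entries of $E$ have the form $C.C'/\sqrt{e_Ce_{C'}}$. By \eqref{eq:bezout}, the square of such an entry is at most $C.C'$. Lemma~\ref{lem:hodge} and \eqref{eq:ag} then give $\tr(E^2)=O(d^{14/5})$, and hence $\nu(E,d/100)=O(d^{4/5})$. The term $A(x)$ is bounded by Proposition~\ref{prop:gap}. Adding the three estimates proves the lemma.
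\end{proof}

The next lemma shows that the surfaces in $\cH_2$ have almost no effect on relations.

\begin{lemm}
\label{lem:W2}
There is a subspace $W_2\subset\RR^{\cC}$ of codimension $O(d^{4/5})$ such that
\[
\sum_{S\in\cH_2}\sigma_S(x)^2\leq0.01\,d\,\|x\|^2\qquad\text{for all }x\in W_2\cap\Rel(\cC).
\]
\end{lemm}

\begin{proof}
Fix $S\in\cH_2$. Call a linear form $\varphi(x)=\sum\varphi_Cx_C$ \emph{small} if
\[
\varphi_C=
\begin{cases}
0&\text{for }C\in\cL,\ C\subset S,\\
O(e_C)&\text{for }C\in\cA,\ C\subset S,\\
O(e_Cd^{-3/5})&\text{for }C\not\subset S.
\end{cases}
\]
We claim that $\sigma_S$ agrees on $\Rel(\cC)$ with a small form $\varphi_S$.

Put $r=\deg R_S>d^{3/5}$. No curve $C\in\cC$ is a component of $R_S$, so $0\leq C.R_S\leq e_Cr$ by \eqref{eq:bezout}. If $C\not\subset S$, then we also have $C.R_S\leq C.Z_S\leq2e_C$.

If $S$ is a plane, then $L.R_S=r$ for each line $L\subset S$. Thus $x.R_S/r$ differs from $\sigma_S(x)$ by a small form. It vanishes on $\Rel(\cC)$, which proves the claim.

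Let $S$ be a quadric with rulings $\varrho,\varrho'$. Computing on $S$, we find $\lambda\in[0,1]$ such that $L.R_S=\lambda r$ for $L\in\varrho$ and $L.R_S=(1-\lambda)r$ for $L\in\varrho'$. So $x.R_S/r$ differs by a small form from
\begin{equation}
\label{eq:first}
\lambda\,\sigma_\varrho(x)+(1-\lambda)\,\sigma_{\varrho'}(x).
\end{equation}
For a second equation we use $\Lambda=\sum_{L\in\varrho}L$. We have $L.\Lambda=2-d$ for $L\in\varrho$ and $L.\Lambda=\#\varrho$ for $L\in\varrho'$. Moreover, $0\leq C.\Lambda\leq de_C$ for $C\in\cA$, and $0\leq C.\Lambda\leq2e_C$ for $C\not\subset S$. So $x.\Lambda/(d-2)$ differs by a small form from
\begin{equation}
\label{eq:second}
-\sigma_\varrho(x)+\kappa\,\sigma_{\varrho'}(x),\qquad\text{where }\ \frac45\leq\kappa=\frac{\#\varrho}{d-2}\leq2.
\end{equation}
Hence both \eqref{eq:first} and \eqref{eq:second} agree with small forms on $\Rel(\cC)$. Their coefficient matrix has bounded entries and determinant $\lambda\kappa+1-\lambda\geq4/5$. Solving for $\sigma_\varrho$ and $\sigma_{\varrho'}$ proves the claim for $\sigma_S=\sigma_\varrho+\sigma_{\varrho'}$.

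Now consider the positive semi-definite form $q=\sum_{S\in\cH_2}\varphi_S^2$ on $\RR^{\cC}$. By Lemmata~\ref{lem:count} and \ref{lem:inc} and by \eqref{eq:ag},
\[
\tr(q)=\sum_{S\in\cH_2}\sum_{C\in\cC}\frac{\varphi_{S,C}^2}{e_C}
=O(d^{9/5})+O\bigl(\#\cH\cdot\gamma\,d^{-6/5}\bigr)=O(d^{9/5}).
\]
Therefore $\nu(q,d/100)=O(d^{4/5})$, as required.
\end{proof}

\section{Proof of Theorem~\ref{thm} (ii), (iii)}
\label{s:ii}

Let $x\in\Rel(\cC)\cap W_1\cap W_2$, and suppose that $\sigma_S(x)=0$ for all $S\in\cH_1$. Lemmata~\ref{lem:W1} and \ref{lem:W2} give
\[
0=x.x\leq-0.03\,d\,\|x\|^2,
\]
so $x=0$. Counting the linear conditions imposed on $x$, we conclude that
\begin{equation}
\label{eq:upper}
\dim\Rel(\cC)\leq\#\cH_1+O(d^{20/21}).
\end{equation}

We also need a lower bound. Let $\mathcal G\subset\cH$ be any subset. By Lemma~\ref{lem:geom}(c), the part of $Z_S$ supported on lines is the indicator vector of the lines in $S$. We apply Lemma~\ref{lem:gram}(b) to these vectors, with $a=0.9d$ and $s=\#\mathcal G=O(d)$. It shows that the divisors $Z_S$ with $S\in\mathcal G$ span a space of dimension at least $\#\mathcal G-O(1)$. The divisors of degree zero in this space form a subspace $Y(\mathcal G)$ of numerically trivial divisors, and
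\begin{equation}
\label{eq:lower}
\dim Y(\mathcal G)\geq\#\mathcal G-O(1).
\end{equation}
The spaces $Y(\mathcal G)$ and $\Rel(\cC)$ are defined over $\QQ$, so from now on we may use rational coefficients.

\subsection{Proof of Theorem~\ref{thm} (ii)}

For $S\in\cH_1$, all components of $Z_S$ belong to $\cC$. Hence $Y(\cH_1)\subset\Rel(\cC)$. By \eqref{eq:upper} and \eqref{eq:lower}, this inclusion has codimension $O(d^{20/21})$. It follows that $Y(\cH_1)\cap\Rel(X)$ has codimension $O(d^{20/21})$ in $\Rel(X)$. This intersection is contained in $\Rel_2(X)$. \qed

\subsection{Proof of Theorem~\ref{thm} (iii)}

Let $\mathcal G$ be the set of split surfaces. Then $\mathcal G\subset\cH$ and $Y(\mathcal G)\subset\Rel(X)$, so \eqref{eq:lower} gives the lower bound.

For $S\in\cH_1$, the defect of $S$ is the total degree of the curves of $\cA$ that lie on $S$. By Lemma~\ref{lem:inc}, the number of $S\in\cH_1$ with defect greater than $\delta=d^{6/7}$ is $O(d^{9/5-6/7})=O(d^{33/35})$. Since $33/35<20/21$, the inequality \eqref{eq:upper} yields
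\[
c(X)\leq\dim\Rel(\cC)\leq s_\delta(X)+O(d^{20/21}).
\]
This completes the proof. \qed

\section{Proof of Theorem~\ref{thm} (iv)}
\label{s:iv}

Let $X$ be given by $x_0^d+x_1^d+x_2^d+x_3^d=0$. The $6d$ planes
\begin{equation}
\label{eq:planes}
x_i=\zeta x_j\qquad(i<j,\ \zeta^d=-1)
\end{equation}
are split. On the quadric $x_0x_1=\xi x_2x_3$ with $\xi^d=1$, we have
\[
x_0^d\,(x_0^d+x_1^d+x_2^d+x_3^d)=(x_0^d+x_2^d)(x_0^d+x_3^d).
\]
Its intersection with $X$ thus lies in the union of the planes \eqref{eq:planes}, so this quadric is split as well. Permuting the coordinates gives $3d$ such quadrics. Hence $s_0(X)\geq9d$, and (iii) gives $c(X)\geq9d-K$.

Now consider a combination of plane sections that is supported on lines. A plane curve other than a line determines its plane, so only split planes can occur in the combination. The $3d^2$ lines on $X$ form three families
\[
x_0=\zeta x_i,\quad x_j=\zeta'x_l\qquad(\{i,j,l\}=\{1,2,3\},\ j<l,\ \zeta^d=\zeta'^d=-1).
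\]
Since $d\geq4$, a split plane contains two lines of the same family. These lines meet, so they have the same $\zeta$ or the same $\zeta'$. Their plane is therefore one of the planes \eqref{eq:planes}. The combinations of degree zero of these $6d$ sections form a space of dimension less than $6d$. \qed

\begin{rem}
The characteristic enters the proofs of (i)--(iii) only through \eqref{eq:N}. For any fixed $B$, they therefore hold in every characteristic for surfaces with $N\leq Bd^2$, with $132$ and $K$ replaced by constants depending on $B$. Some restriction is necessary. If $q$ is a power of the characteristic, the Fermat surface of degree $d=q+1$ contains $(q+1)(q^3+1)$ lines, while $\rho\leq b_2<d^3$. In that case $c(X)$ has order $d^4$.
\end{rem}

\begin{rem}
\label{rem:open}
The exponent $20/21$ comes from balancing the three estimates in Section~\ref{s:rich} and is unlikely to be optimal. The method counts large eigenvalues but cannot rule out an individual one. It thus leaves open whether $\Rel(X)=\Rel_2(X)$ for every smooth complex surface of sufficiently large degree.
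\end{rem}

\end{document}
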